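\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\bc}{\mathrm{b}}

\title{On the Optimal Rates of Convergence for Entropy Minimization on Path Space, with Application to Trajectory Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trajectory inference is the recovery of the law of a diffusion from independent samples of its time marginals. The minimum-entropy estimator of Lavenant, Zhang, Kim and Schiebinger [Ann.\ Appl.\ Probab.\ 34 (2024) 428--500] is known to be consistent, but its rate of convergence on path space was left open. We treat a gradient drift as a source condition for the relative entropy and derive an improved basic inequality from it. For a diffusion of parabolic H\"older smoothness $1<s\le2$ on the $d$-dimensional torus, observed at $m$ times through $N$ samples in total, we prove that the minimax risk in relative entropy has the exact order $m^{-(s-1)}+N^{-2(s-1)/(2s+d+2)}$. The minimum-entropy estimator attains this rate for $s\le3/2$, even with one sample at each time. For larger $s$ a boundary effect in time appears, and adding two terms to the objective function restores the optimal rate.
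\end{abstract}

\noindent\textbf{Key words.} trajectory inference, Schr\"odinger bridge, source condition, minimax rate

\noindent\textbf{AMS subject classifications.} 62G05, 62M05, 60J60

\section{Introduction}

A central difficulty in studying the development of cells is that measuring a cell destroys it. An experiment can sample a population at many times, but it never sees the same individual twice. The scientific questions, such as which early states lead to which final states, nevertheless concern whole trajectories \cite{SST}. Estimating the law of the trajectories from such snapshots is called trajectory inference.

Lavenant, Zhang, Kim and Schiebinger \cite{LZKS} gave this problem a mathematical foundation. They model each individual by a diffusion with a known noise level and an unknown time-dependent drift. Their estimator minimizes, over all probability measures on paths, a data-fitting term plus the relative entropy with respect to Brownian motion. Chizat, Zhang, Heitz and Schiebinger \cite{CZHS} proposed a variant that can be computed without a spatial grid, and Gu, Chien and Greenewald \cite{GCG} extended the approach to partial observations.

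Marginals alone do not identify a process. It is shown in \cite{LZKS} that a diffusion whose drift is a gradient has the least entropy among all processes with the same marginals, and that the estimator converges weakly to it. The proof is by compactness. It gives no rate, and it does not say how the tuning parameters should depend on the sample size or how many time points an experiment needs.

The goal of this work is to answer these questions. On the torus, and for potentials with up to two spatial derivatives, we determine the minimax risk for the whole law of the process as a function of the number of snapshots and the number of samples. We also show that the estimators of \cite{LZKS,CZHS} attain it, after a simple boundary correction in the upper half of the smoothness range.

Our method comes from the analysis of kernel ridge regression by Tuo, Wang and Wu \cite{TWW}, which builds on the doubling argument of Schaback \cite{Sch}. The usual basic inequality for a penalized estimator shows only that the penalty stays bounded. They assume a source condition, which turns the cross term of the penalty into an $L_2$ pairing, and control that pairing by a sampling inequality. The resulting \emph{improved basic inequality} gives convergence in the norm of the penalty itself. We carry out the same steps with the relative entropy in place of the squared norm. Here the source condition is supplied by the model: it is It\^o's formula for a gradient drift, which is used in \cite{LZKS} to prove identifiability. Source conditions for entropic and other convex penalties are classical in deterministic inverse problems \cite{Egg,BO}, and our treatment of the sampling noise is the PAC-Bayesian argument; see \cite{Cat}.

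The closest quantitative results known to us are the following. Yao, Nitanda, Chen and Yang \cite{YNCY} obtain statistical rates for the flow of marginal densities. Yao, Kim and Schiebinger \cite{YKS}, extending \cite{AHMP}, prove an error of order $1/m$ on path space when $m$ marginals are known exactly. The present work differs in three ways. First, we bound the error of the path law from finitely many samples. This controls the drift and the couplings between times, which a bound on the marginals does not. Second, our upper and lower bounds match in both $m$ and $N$, without logarithmic factors. Third, for exact marginals and a smooth drift the same argument improves the order $1/m$ to $1/m^2$. We are not aware of an earlier minimax rate for the path law in this problem.

Section \ref{sec:2} sets up the model and presents the argument for exact marginals. Section \ref{sec:3} develops the theory for sampled snapshots. Section \ref{sec:4} shows that the rates are sharp, and Section \ref{sec:5} lists what remains open. The longer proofs are in Appendix \ref{app}.

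\section{Improved rates for entropy minimization}\label{sec:2}

This section describes the model, the tools, and the noiseless case.

\subsection{Overview}

Let $\T=\mathbb R^d/\mathbb Z^d$, and let $X$ be the coordinate process on $C([0,1];\T)$, with filtration $(\cF_t)$. Let $W$ be the law of Brownian motion started from the uniform distribution. The unknown law $P$ is that of
\begin{equation}\label{sde}
dX_t=\nabla\psi(t,X_t)\,dt+d\beta_t,\qquad X_0\sim\rho_0,
\end{equation}
where $\beta$ is a standard Brownian motion. We write $\rho_t=\rho(t,\cdot)$ for the density of $X_t$.

Fix $1<s\le2$ and $B\ge1$. For a function $f$ on $[0,1]\times\T$, we write $\|f\|_s\le B$ if $|f|\le B$, $|\nabla f|\le B$, and
\begin{equation}\label{holder}
\begin{split}
|f(t,x)-f(t',x)|&\le B|t-t'|^{s/2},\\
|\nabla f(t,x)-\nabla f(t',x')|&\le B\big(|t-t'|^{1/2}+|x-x'|\big)^{s-1}.
\end{split}
\end{equation}
Let $\cP_s(B)$ be the set of laws \eqref{sde} with $\|\psi\|_s\le B$ and $\|\log\rho\|_s\le B$. For example, if $\psi$ and $\log\rho_0$ are smooth, then $P\in\cP_2(B)$ for some $B$.

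The observation times are assumed to satisfy
\begin{equation}\label{design}
0=t_1<\dots<t_m<t_{m+1}=1,\qquad \omega_i:=t_{i+1}-t_i\le B/m,
\end{equation}
and we put $I_i=[t_i,t_{i+1})$. The data are $N=mn$ independent points
\begin{equation}\label{data}
Y_{ij}\sim\rho_{t_i},\qquad 1\le i\le m,\quad 1\le j\le n,
\end{equation}
where $n=1$ is allowed. The loss is the relative entropy $H(R|P)=E_R\log(dR/dP)$. Our main conclusion is that, for all sufficiently large $m$ and all $n\ge1$,
\begin{equation}\label{minimax}
\inf_{\tilde R}\sup_{P\in\cP_s(B)}\E\,H(\tilde R|P)\ \asymp\ \Delta_{m,N}:=m^{-(s-1)}+N^{-\frac{2(s-1)}{2s+d+2}}.
\end{equation}
For $s=2$ the rate is $m^{-1}+N^{-2/(d+6)}$.

Throughout, $\E$ averages over the data and $E_R$ averages over paths with law $R$. Unless stated otherwise, the positive constants $C,c,\tau_0,m_0$ depend only on $d$, $s$ and $B$, and $C,c$ may change from line to line.

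\subsection{Relative Entropy on Path Space}

For a function $G$ of the path, write $\langle G,R-P\rangle=E_RG-E_PG$. By Girsanov's theorem, $P$ and $W$ are equivalent and
\begin{equation}\label{girsanov}
L:=\log\frac{dP}{dW}=\log\rho_0(X_0)+\int_0^1\nabla\psi\cdot dX_t-\frac12\int_0^1|\nabla\psi|^2dt .
\end{equation}
The variable $L$ has all exponential moments under $W$. Hence $H(R|W)<\infty$ implies that $L$ is $R$-integrable, that $H(R|P)<\infty$, and that
\begin{equation}\label{bregman}
H(R|W)-H(P|W)=H(R|P)+\langle L,R-P\rangle .
\end{equation}
This is the counterpart of $\|g\|^2-\|f\|^2=\|g-f\|^2+2\langle f,g-f\rangle$ in a Hilbert space.

We need a substitute for the Cauchy--Schwarz inequality. Let $\|G\|_*$ be the smallest $\gamma\ge0$ such that
\[
E_P\exp\{\theta(G-E_PG)\}\le\exp(\theta^2\gamma^2/2)\quad\text{for all }\theta\in\mathbb R .
\]
By H\"older's inequality, this is a seminorm. If $H(R|P)<\infty$ and $\|G\|_*<\infty$, the Donsker--Varadhan inequality states that
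\begin{equation}\label{DV}
E_RG\le H(R|P)+\log E_Pe^{G}.
\end{equation}
Applying it to $\theta G$ and optimizing over $\theta$ gives, as in \cite{BG},
\begin{equation}\label{CS}
|\langle G,R-P\rangle|\le\|G\|_*\sqrt{2H(R|P)} .
\end{equation}
For a bounded function $f$ of $(t,x)$, define
\[
\bar f(t)=\sup_x|f(t,x)|,\qquad [f]^2=\int_0^1\bar f(t)^2dt .
\]
We use three standard bounds. Hoeffding's lemma gives $\|G\|_*\le\sup|G|$. For martingale differences with $|\xi_l|\le c_l$, Azuma's inequality gives $\|\sum_l\xi_l\|_*^2\le\sum_l c_l^2$. The exponential martingale gives $\|\int_0^1g(t,X_t)\cdot d\beta_t\|_*\le[g]$.

The next lemma rewrites the cross term in \eqref{bregman}. Here $C^{1,2}$ means one continuous derivative in $t$ and two in $x$.

\begin{lemma}\label{lem:source}
For $U\in C^{1,2}([0,1]\times\T)$, put
\[
a=\log\rho_0-U(0,\cdot),\quad b=U(1,\cdot),\quad V=-\partial_tU-\tfrac12\Delta U-\tfrac12|\nabla U|^2,\quad g=\nabla\psi-\nabla U .
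\]
Then, almost surely,
\begin{equation}\label{source}
L=a(X_0)+b(X_1)+\int_0^1V(t,X_t)\,dt+\mathcal E,\qquad\text{where }\ \|\mathcal E\|_*\le[g]+\tfrac12[g]^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\nabla\psi=\nabla U+g$ in the stochastic integral in \eqref{girsanov}. It\^o's formula gives
\[
\int_0^1\nabla U\cdot dX_t=U(1,X_1)-U(0,X_0)-\int_0^1\big(\partial_tU+\tfrac12\Delta U\big)dt .
\]
Moreover, $g\cdot dX_t=g\cdot d\beta_t+g\cdot\nabla\psi\,dt$ and $g\cdot\nabla\psi-\frac12|\nabla\psi|^2=\frac12|g|^2-\frac12|\nabla U|^2$. Thus \eqref{source} holds with $\mathcal E=\int_0^1g\cdot d\beta_t+\frac12\int_0^1|g|^2dt$.
\end{proof}

If $\psi\in C^{1,2}$, we can take $U=\psi$, so that $\mathcal E=0$. The cross term $\langle L,R-P\rangle$ then depends only on the marginals of $R$. This is our source condition. It plays the role of the representation $f=\int\Phi(\cdot-t)v(t)\,dt$ in \cite{TWW}, with $V$ in place of $v$.

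\subsection{An Improved Rate for Exact Marginals}

Suppose first that the marginals at $t_1,\ldots,t_{m+1}$ are known. Let $R^*$ minimize $H(R|W)$ among the laws with these marginals. It is called the multi-marginal Schr\"odinger bridge.

\begin{proposition}\label{prop:exact}
Suppose that $\psi\in C^{1,2}$, that $\log\rho_0$ is bounded, and that \eqref{design} holds. Let $V$ correspond to $U=\psi$ in Lemma \ref{lem:source}. Then
\[
H(R^*|P)+H(P|R^*)\le 8B\|V\|_\infty^2/m .
\]
If $V$ is Lipschitz in $x$, uniformly in $t$, then the left-hand side is at most $C_\psi B^2/m^2$, where $C_\psi$ depends only on $\psi$.
\end{proposition}

\begin{proof}
Since $R^*$ minimizes $H(\cdot|W)$ over a convex set containing $P$, Csisz\'ar's inequality \cite{Csi} gives $H(P|R^*)+H(R^*|W)\le H(P|W)$. Put
\[
\xi_i=\int_{I_i}V(t,X_t)\,dt-E_P\Big[\int_{I_i}V(t,X_t)\,dt\,\Big|\,X_{t_i}\Big],\qquad\gamma=\Big\|\sum_i\xi_i\Big\|_* .
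\]
By \eqref{source}, $L-\sum_i\xi_i$ is a sum of bounded functions of the individual variables $X_{t_1},\ldots,X_{t_{m+1}}$. It therefore has the same mean under $R^*$ and $P$. Now \eqref{bregman} and \eqref{CS} yield
\[
H(R^*|P)+H(P|R^*)\le-\Big\langle\sum_i\xi_i,R^*-P\Big\rangle\le\gamma\sqrt{2H(R^*|P)} .
\]
It follows that $H(R^*|P)\le2\gamma^2$, and then that the whole left-hand side is at most $2\gamma^2$. By the Markov property the $\xi_i$ are martingale differences, and $|\xi_i|\le2\omega_i\|V\|_\infty$. Hence $\gamma^2\le4B\|V\|_\infty^2/m$.

Now let $V$ be Lipschitz in $x$, and condition on $\cF_{t_i}$. Shift $\beta$ on $I_i$ by a function $k$ with $k(t_i)=0$. By Gronwall's inequality, this moves $X$ on $I_i$ by at most $C_\psi\omega_i^{1/2}\|\dot k\|_{L_2}$, and so changes $\xi_i$ by at most $C_\psi\omega_i^{3/2}\|\dot k\|_{L_2}$. A Wiener functional that is $\gamma'$-Lipschitz for such shifts has $\|\cdot\|_*\le\gamma'$, by Gaussian concentration \cite{Led}. Conditioning successively, we get $\gamma^2\le C_\psi\sum_i\omega_i^3\le C_\psi B^2/m^2$.
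\end{proof}

\section{Trajectory Inference from Snapshots}\label{sec:3}

We now turn to the data \eqref{data}. A single snapshot may be far too small to estimate its own marginal, so the estimator has to share information across times.

\subsection{The minimum-entropy estimators}

Let $\phi_\tau$ be the density of $N(0,\tau I)$ wrapped on $\T$, and let $\phi_0$ be the point mass at the origin. For $0<\tau\le1$ we have $0<\phi_\tau\le C\tau^{-d/2}$. Define
\[
\hat p_i=\frac1n\sum_{j=1}^n\phi_\tau(\cdot-Y_{ij}).
\]
If $H(R|W)<\infty$, the marginals of $R$ have densities, which we denote by $r_t$. We consider two data-fitting terms:
\begin{equation}\label{fits}
D_i^{\rm I}(R)=-\int\hat p_i\log r_{t_i},\qquad
D_i^{\rm II}(R)=-\frac1n\sum_{j=1}^n\log(\phi_\tau*r_{t_i})(Y_{ij}).
\end{equation}
The first equals $H(\hat p_i|r_{t_i})$ up to a constant and is the choice in \cite{LZKS}. The second is the choice in \cite{CZHS}. All results below hold for either, and $D_i$ denotes the one in use. The estimator $\hat R$ minimizes
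\begin{equation}\label{F}
F(R)=\tau H(R|W)+\sum_{i=1}^m\omega_iD_i(R).
\end{equation}
In \cite{LZKS,CZHS} the weight of the penalty and the variance of the kernel are separate parameters. We set both equal to $\tau$.

We also study a boundary-corrected version. Let $\hat p_-$ be the average of the first $\lceil m\tau\rceil$ of the $\hat p_i$, and let $\hat p_+$ be the average of the last $\lceil m\tau\rceil$. The estimator $\hat R^\bc$ minimizes
\begin{equation}\label{Fb}
F^\bc(R)=F(R)-\int\hat p_-\log r_0-\int\hat p_+\log r_1 .
\end{equation}
Thus the correction adds two pooled snapshots of weight one. Every data-fitting term is convex, weakly lower semicontinuous and bounded below. The entropy is strictly convex and has weakly compact sublevel sets. Hence both minimizers exist and are unique.

\subsection{Asymptotic theory}

We assume that
\begin{equation}\label{tuning}
m^{-1}\le\tau\le\tau_0,\qquad N\tau^{1+d/2}\ge1,
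\end{equation}
where $\tau_0$ is sufficiently small, and we write
\[
\nu=N^{-1}\tau^{-2-d/2}.
\]
This quantity will be the variance term. The basic inequality $F(\hat R)\le F(P)$ reads
\begin{equation}\label{basic}
H(\hat R|P)\le-\langle L,\hat R-P\rangle+\frac1\tau\sum_i\omega_i\{D_i(P)-D_i(\hat R)\}.
\end{equation}
Bounding the first term on the right directly by \eqref{CS} cannot give more than $H(\hat R|P)=O(1)$, because $\|L\|_*$ does not tend to zero. Instead we use Lemma \ref{lem:source} to cancel that term against the data-fitting terms. For this we must replace the time integral in \eqref{source} by a sum over the snapshots, which is the purpose of the following sampling inequality.

\begin{lemma}\label{lem:sampling}
Let $P\in\cP_s(B)$, $m^{-1}\le\tau\le1$ and $\delta\in\{0,\tau\}$. Let $V$ be continuous on $[0,1]\times\T$, extended by zero for $t>1$, and define
\[
v_i=\frac1{\omega_i}\int_{I_i}\phi_{t-t_i}*V(t+\delta,\cdot)\,dt,\qquad
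A=\int_0^1V(t,X_t)\,dt-\sum_i\omega_i(\phi_\delta*v_i)(X_{t_i}).
\]
Then $\|v_i\|_\infty\le\|V\|_\infty$, $\ \sum_i\omega_i\|v_i\|_\infty^2\le[V]^2$, and $\|A\|_*^2\le C\tau[V]^2$.
\end{lemma}

The cancellation leads to the improved basic inequality on path space.

\begin{theorem}\label{th:basic}
Let $P\in\cP_s(B)$, and suppose that \eqref{design} and \eqref{tuning} hold.
\begin{enumerate}
\item[(i)] For each $\epsilon\in[\sqrt\tau,1/2]$ there are a number $\gamma\ge0$ and a function $\Xi$ of the data such that
\begin{equation}\label{improved}
\frac{F(P)-F(R)}{\tau}+\frac12H(R|P)\le\gamma\sqrt{2H(R|P)}+\Xi
\end{equation}
holds simultaneously for all $R$ with $H(R|W)<\infty$, and
\[
\gamma^2\le C(\tau^{s-1}+\epsilon),\qquad\E\,\Xi\le C(\tau^{s-1}+\tau/\epsilon+\nu).
\]
\item[(ii)] With $F^\bc$ in place of $F$, \eqref{improved} holds with $\gamma^2\le C\tau^{s-1}$ and $\E\,\Xi\le C(\tau^{s-1}+\nu)$.
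\end{enumerate}
\end{theorem}

Non-asymptotic risk bounds follow at once.

\begin{theorem}\label{th:risk}
Under the conditions of Theorem \ref{th:basic},
\begin{align}
\E\,H(\hat R|P)&\le C(\tau^{s-1}+\tau^{1/2}+\nu),\label{risk1}\\
\E\,H(\hat R^\bc|P)&\le C(\tau^{s-1}+\nu).\label{risk2}
\end{align}
\end{theorem}

\begin{proof}
Apply \eqref{improved} to the minimizer, for which the first term on the left is nonnegative. Since $\gamma\sqrt{2H}\le H/4+2\gamma^2$, its relative entropy with respect to $P$ is at most $8\gamma^2+4\Xi$. Take expectations, with $\epsilon=\sqrt\tau$ in case (i).
\end{proof}

\begin{corollary}\label{cor:rate}
Suppose that \eqref{design} holds and $m\ge m_0$. Choose
\begin{equation}\label{tau}
\tau=\max\big\{m^{-1},\,N^{-\frac2{2s+d+2}}\big\}.
\end{equation}
Then
\[
\sup_{P\in\cP_s(B)}\E\,H(\hat R^\bc|P)\le C\Delta_{m,N}.
\]
If $s\le3/2$, the same bound holds for $\hat R$.
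\end{corollary}

\begin{proof}
We have $N\tau^{s+1+d/2}\ge1$. This gives $\nu\le\tau^{s-1}$ and the last condition in \eqref{tuning}. Since $N\ge m$, we have $\tau\le\tau_0$ for $m\ge m_0$. Finally $\tau^{s-1}\le\Delta_{m,N}$, and $\tau^{1/2}\le\tau^{s-1}$ when $s\le3/2$.
\end{proof}

For $s>3/2$, the choice $\tau=\max\{m^{-1},N^{-2/(d+5)}\}$ in \eqref{risk1} gives the uncorrected estimator the rate $m^{-1/2}+N^{-1/(d+5)}$.

\begin{remark}
Relative entropy does not increase under measurable maps, so Corollary \ref{cor:rate} applies to the joint law of the process at any collection of times. By Pinsker's inequality, $\E\|\hat R^\bc-P\|_{\TV}\le C\Delta_{m,N}^{1/2}$. A law of finite entropy also has a drift $\hat u_t$, and by \cite{Leo},
\[
E_{\hat R^\bc}\int_0^1|\hat u_t-\nabla\psi(t,X_t)|^2dt\le2H(\hat R^\bc|P).
\]
Thus the drift is recovered at the same rate in this mean square sense.
\end{remark}

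\begin{remark}
The data depend on the process only through its marginals. Suppose that they come from another process, for instance one with a rotational drift, whose marginals are those of some $P\in\cP_s(B)$. Then the estimators converge to $P$ at the stated rates. This parallels the result of \cite{TWW} that a non-identifiable calibration parameter is estimated by its minimum-norm value.
\end{remark}

\section{Sharpness of the rates}\label{sec:4}

We first show that no estimator and no choice of observation times can improve on Corollary \ref{cor:rate}. Condition \eqref{design} is not needed here.

\begin{theorem}\label{th:lower}
Let $N\ge1$ independent observations be drawn from the marginals at $m\ge1$ fixed times in $[0,1]$, with any fixed allocation among the times. Then every estimator $\tilde R$ satisfies
\[
\sup_{P\in\cP_s(B)}\E\|\tilde R-P\|_{\TV}\ge c\,\Delta_{m,N}^{1/2},\qquad
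\sup_{P\in\cP_s(B)}\E\,H(\tilde R|P)\ge c\,\Delta_{m,N}.
\]
\end{theorem}

Together with Corollary \ref{cor:rate}, this proves \eqref{minimax}, and it identifies the minimax rate in total variation as $\Delta_{m,N}^{1/2}$. It also answers the design question. With a budget of $N$ observations, the best rate is reached if and only if the number of snapshots is at least of order $N^{2/(2s+d+2)}$. Dividing the budget among still more snapshots, down to one observation each, neither helps nor harms the rate.

Next we show that the term $\tau^{1/2}$ in \eqref{risk1} is present even for a smooth stationary diffusion.

\begin{theorem}\label{th:boundary}
Let $\rho$ be a smooth, positive, nonconstant probability density on $\T$. Let $P$ be the stationary law \eqref{sde} with $\psi=\frac12\log\rho$ and $\rho_0=\rho$. There is $c_0>0$, depending only on $\rho$ and $B$, such that if \eqref{design} holds, $m^{-1}\le\tau\le c_0$ and $\nu\le c_0\sqrt\tau$, then
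\[
\E\,H(\hat R|P)\ge c_0\sqrt\tau .
\]
\end{theorem}

For $s>3/2$ and large $m$, the choice \eqref{tau} satisfies these conditions. The risk of $\hat R$ at this $P$ then has the exact order $\sqrt\tau$, which is much larger than $\Delta_{m,N}$. The proof shows the reason: weakening the drift during the last $\sqrt\tau$ units of time saves more entropy than it costs in fit. This resembles the boundary bias of smoothing splines \cite{RR}.

\section{Discussion}\label{sec:5}

We have found the minimax rate for trajectory inference on the torus for $1<s\le2$, and shown that entropy minimization attains it. This range is the analogue of the doubling range in kernel ridge regression. Finite entropy corresponds to one spatial derivative of the potential, and the source condition corresponds to two.

Several questions are not settled here. For smoother potentials our upper bounds remain valid with $s=2$, but we do not claim that they are optimal. Theorem \ref{th:boundary} concerns the stated range of $\tau$ in \eqref{F}; it does not give the best rate of the uncorrected estimator over all separate choices of penalty and bandwidth. The choice \eqref{tau} depends on $s$, and a data-driven choice would be useful. Finally, we have assumed a known noise level, marginals that are bounded away from zero, and no birth or death of individuals.

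\appendix
\section{Technical Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:sampling}]
Convolution with $\phi_t$ does not increase the supremum norm. Hence
\[
\|v_i\|_\infty\le\frac1{\omega_i}\int_{I_i}\bar V(t+\delta)\,dt,
\]
and the first two claims follow, the second by the Cauchy--Schwarz inequality.

For $t\in[\delta,1)$, let $\pi(t)=t_i$, where $i$ is the index with $t-\delta\in I_i$. Then
\[
0\le t-\pi(t)\le\eta:=(B+1)\tau .
\]
By the semigroup property of $\phi_t$,
\[
\sum_i\omega_i(\phi_\delta*v_i)(X_{t_i})=\int_\delta^1\big(\phi_{t-\pi(t)}*V(t,\cdot)\big)(X_{\pi(t)})\,dt .
\]
Put $M_t=E_P[V(t,X_t)\,|\,\cF_{\pi(t)}]$. We have $A=A_1+A_2+A_3$, where
\begin{align*}
A_1&=\int_0^\delta V(t,X_t)\,dt,\\
A_2&=\int_\delta^1\Big\{M_t-\big(\phi_{t-\pi(t)}*V(t,\cdot)\big)(X_{\pi(t)})\Big\}dt,\\
A_3&=\int_\delta^1\{V(t,X_t)-M_t\}\,dt .
\end{align*}
Clearly $|A_1|\le\sqrt\tau\,[V]$.

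Over a time interval of length at most $\eta$, the diffusion \eqref{sde} has relative entropy at most $B^2\eta/2$ with respect to Brownian motion started at the same point. By Pinsker's inequality, the integrand of $A_2$ is bounded by $B\sqrt\eta\,\bar V(t)$. Hence $|A_2|\le B\sqrt\eta\,[V]$.

Let $\xi_l$ be the part of the integral $A_3$ over $J_l=[l\eta,(l+1)\eta)\cap[\delta,1)$, for $l\ge0$. It is $\cF_{(l+1)\eta}$-measurable, and
\[
|\xi_l|^2\le4\eta\int_{J_l}\bar V(t)^2dt .
\]
Since $\pi(t)\ge(l-1)\eta$ on $J_l$, we have $E_P[\xi_l|\cF_{(l-1)\eta}]=0$. Here $\cF_t$ is trivial for $t<0$ and equals $\cF_1$ for $t>1$. Thus the $\xi_l$ with even $l$ are martingale differences, and so are those with odd $l$. Azuma's inequality gives $\|A_3\|_*\le4\sqrt\eta\,[V]$. Adding the three bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:basic}]
\emph{Step 1: choice of the source.}
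Let $\|f\|_s\le B$. Extend $f$ to be constant in time outside $[0,1]$, which preserves \eqref{holder}. Let $f^\tau$ be its convolution with $\phi_\tau$ in space and with a fixed smooth mollifier, rescaled to $[-\tau,\tau]$, in time. Then $|f^\tau|,|\nabla f^\tau|\le B$ and
\begin{equation}\label{moll}
|f^\tau-f|\le C\tau^{s/2},\qquad|\nabla f^\tau-\nabla f|\le C\tau^{(s-1)/2},\qquad|\partial_tf^\tau|+|\Delta f^\tau|\le C\tau^{s/2-1}.
\end{equation}
The first bound uses Taylor's formula and the symmetry of $\phi_\tau$. The second is immediate from \eqref{holder}. For the third, let one derivative fall on the kernel, whose derivative has integral zero, and apply \eqref{holder} to $f$ or $\nabla f$.

In case (ii), apply Lemma \ref{lem:source} with $U=\psi^\tau$. By \eqref{moll},
\begin{equation}\label{caseii}
|a|,|b|\le2B,\qquad\tau[V]^2\le C\tau^{s-1},\qquad[g]^2\le C\tau^{s-1}.
\end{equation}

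In case (i), choose smooth functions $\chi,\chi_0:[0,1]\to[0,1]$ with derivatives bounded by $C/\epsilon$ such that
\[
\chi(0)=\chi(1)=0,\qquad\chi=1\text{ on }[\epsilon,1-\epsilon],\qquad\chi_0(0)=1,\qquad\chi_0=0\text{ on }[\epsilon,1].
\]
Apply Lemma \ref{lem:source} with $U=\chi\psi^\tau+\chi_0(\log\rho)^\tau$. On $S=[0,\epsilon]\cup[1-\epsilon,1]$ the cutoffs add at most $C/\epsilon$ to $\bar V$ and at most $C$ to $\bar g$. That is,
\[
\bar V\le C(\tau^{s/2-1}+\epsilon^{-1}1_S),\qquad\bar g\le C(\tau^{(s-1)/2}+1_S).
\]
Therefore
\begin{equation}\label{casei}
b=0,\qquad|a|\le C\tau^{s/2},\qquad\tau[V]^2\le C(\tau^{s-1}+\tau/\epsilon),\qquad[g]^2\le C(\tau^{s-1}+\epsilon).
\end{equation}

In both cases $\tau\|V\|_\infty\le C\sqrt\tau$. Take $v_i$ and $A$ from Lemma \ref{lem:sampling}, with $\delta=0$ for $D^{\rm I}$ and $\delta=\tau$ for $D^{\rm II}$. If $\tau_0$ is small enough, the functions
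\[
k_i=1+\tau v_i,\qquad k_-=1+\tau a,\qquad k_+=1+\tau b
\]
take values in $[1/2,3/2]$. None of these objects depends on the data.

\emph{Step 2: linearizing the data-fitting terms.}
Let $\ell(x)=x-1-\log x$, so that $0\le\ell(x)\le(x-1)^2/x$. The inequality $\log(zx)\le zx-1$ can be rewritten as
\begin{equation}\label{tangent}
\log(x/y)\le z(x-y)+\ell(zy),\qquad x\ge0,\quad y,z>0 .
\end{equation}
Put $p_i=\E\hat p_i=\phi_\tau*\rho_{t_i}$. Both $\rho_{t_i}$ and $p_i$ take values in $[e^{-B},e^B]$. Since $\|\rho\|_s\le C$, Taylor's formula gives
\begin{equation}\label{bias}
|p_i-\rho_{t_i}|\le C\tau^{s/2}.
\end{equation}

For $D^{\rm I}$, apply \eqref{tangent} with $(x,y,z)=(r_{t_i},\rho_{t_i},k_i/p_i)$ and integrate against $\hat p_i$. For $D^{\rm II}$, apply it with $(x,y,z)=(\phi_\tau*r_{t_i},p_i,k_i/\rho_{t_i})$ and average over the points $Y_{ij}$. In either case we obtain
\begin{equation}\label{lin}
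D_i(P)-D_i(R)\le\int\hat q_i\,(r_{t_i}-\rho_{t_i})+c_i,\qquad\hat q_i(x)=\frac1n\sum_{j}Q_i(x,Y_{ij}),
\end{equation}
where
\begin{align*}
\text{for }D^{\rm I}:&\quad Q_i(x,y)=\frac{k_i(x)}{p_i(x)}\,\phi_\tau(x-y),& c_i&=\int\hat p_i\,\ell\Big(\frac{k_i\rho_{t_i}}{p_i}\Big),\\
\text{for }D^{\rm II}:&\quad Q_i(x,y)=\frac{k_i(y)}{\rho_{t_i}(y)}\,\phi_\tau(x-y),& c_i&=\frac1n\sum_j\ell\Big(\frac{k_ip_i}{\rho_{t_i}}\Big)(Y_{ij}).
\end{align*}
In both cases,
\begin{equation}\label{Q}
0\le Q_i\le C\tau^{-d/2},\qquad\E\hat q_i=\phi_\delta*k_i=1+\tau\,\phi_\delta*v_i\le3/2 .
\end{equation}
The arguments of $\ell$ are bounded above and below by positive constants. By \eqref{bias}, $c_i\le C(\tau^s+\tau^2\|v_i\|_\infty^2)$. Lemma \ref{lem:sampling} then gives, for every value of the data,
\begin{equation}\label{cost}
\frac1\tau\sum_i\omega_ic_i\le C(\tau^{s-1}+\tau[V]^2).
\end{equation}
Define
\[
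Z=\frac1\tau\sum_i\omega_i(\hat q_i-\E\hat q_i)(X_{t_i}).
\]
Because $r_{t_i}-\rho_{t_i}$ has integral zero, \eqref{lin} and \eqref{Q} imply
\begin{equation}\label{sumlin}
\frac1\tau\sum_i\omega_i\{D_i(P)-D_i(R)\}\le\Big\langle\sum_i\omega_i(\phi_\delta*v_i)(X_{t_i})+Z,\ R-P\Big\rangle+\frac1\tau\sum_i\omega_ic_i .
\end{equation}

\emph{Step 3: the boundary terms in case (ii).}
Apply \eqref{tangent} with $(x,y,z)=(r_1,\rho_1,k_+/\hat p_+)$ and integrate against $\hat p_+$. Using $\ell(x)\le(x-1)^2/x$, we get
\begin{equation}\label{end}
\int\hat p_+\log\frac{r_1}{\rho_1}\le\tau\langle b(X_1),R-P\rangle+c_+,\qquad c_+=\int\frac{(\hat p_+-k_+\rho_1)^2}{k_+\rho_1}.
\end{equation}
The pooled snapshots lie within $B\lceil m\tau\rceil/m\le2B\tau$ of time $1$. By \eqref{holder} and \eqref{bias},
\[
|\E\hat p_+-k_+\rho_1|\le C(\tau^{s/2}+\tau)\le C\tau^{s/2}.
\]
They contain at least $N\tau$ independent observations, so $\int\operatorname{Var}\hat p_+\le C\tau^{-d/2}/(N\tau)$. Hence
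\begin{equation}\label{endcost}
\tau^{-1}\E c_+\le C(\tau^{s-1}+\nu).
\end{equation}
The same argument at time $0$ gives \eqref{end} and \eqref{endcost} with $\hat p_-$, $r_0$, $\rho_0$, $a(X_0)$ and a remainder $c_-$. In case (i) we set $c_+=c_-=0$.

\emph{Step 4: the noise.}
Fix a path. Then $Z$ is a sum of $N$ independent centered functions of the data, namely
\[
\frac{\omega_i}{n\tau}\big\{Q_i(X_{t_i},Y_{ij})-\E Q_i(X_{t_i},Y_{ij})\big\}.
\]
By \eqref{design}, \eqref{Q} and \eqref{tuning}, each is bounded by $C/(N\tau^{1+d/2})\le C$. By \eqref{Q} we also have $\E Q_i(x,Y_{ij})^2\le C\tau^{-d/2}$, so the variances sum to at most $C\nu$. The inequality $e^y\le1+y+\frac12y^2e^{|y|}$ now gives $\E e^{2Z}\le e^{C\nu}$, uniformly in the path.

For fixed data, $Z$ is a bounded function of the path. Applying \eqref{DV} to $2Z$ gives
\begin{equation}\label{noise}
\langle Z,R-P\rangle\le\tfrac12H(R|P)+\Xi_0,\qquad\Xi_0=\tfrac12\log E_Pe^{2Z}-E_PZ,
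\end{equation}
for all $R$ simultaneously. Since $\E Z=0$ for each path, Jensen's inequality and Fubini's theorem yield
\begin{equation}\label{noisecost}
\E\,\Xi_0\le\tfrac12\log E_P\E e^{2Z}\le C\nu .
\end{equation}

\emph{Step 5: conclusion.}
Let $\Gamma=A+\mathcal E+a(X_0)$ in case (i), and $\Gamma=A+\mathcal E$ in case (ii). By \eqref{source}, $\Gamma$ is what remains of $L$ after subtracting $\sum_i\omega_i(\phi_\delta*v_i)(X_{t_i})$ and, in case (ii), also $a(X_0)+b(X_1)$. Combining \eqref{bregman}, \eqref{sumlin}, \eqref{noise} and, in case (ii), \eqref{end} and its analogue at time $0$, we find
\[
\frac{F(P)-F(R)}\tau\le-\frac12H(R|P)-\langle\Gamma,R-P\rangle+\Xi,\qquad
\Xi=\Xi_0+\frac1\tau\Big(\sum_i\omega_ic_i+c_-+c_+\Big),
\]
with $F^\bc$ in place of $F$ in case (ii). By \eqref{CS}, this is \eqref{improved} with $\gamma=\|\Gamma\|_*$.

Since $[g]\le C$, Lemmas \ref{lem:source} and \ref{lem:sampling} give $\gamma^2\le C(\tau[V]^2+[g]^2)$, with an additional $C\tau^s$ in case (i). The stated bounds on $\gamma$ follow from \eqref{caseii}, \eqref{casei} and $\tau/\epsilon\le\epsilon$. The bounds on $\E\,\Xi$ follow from \eqref{cost}, \eqref{endcost} and \eqref{noisecost}, again with \eqref{caseii} and \eqref{casei}.
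\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
The second inequality follows from the first by Pinsker's and Jensen's inequalities. We prove the first.

\emph{Step 1: a local solution of the Fokker--Planck equation.}
Fix a nonzero $\chi\in C_c^\infty((0,1))$ and a nonzero radial $\zeta\in C_c^\infty(\{1/4<|y|<1/2\})$. Put
\[
q(u,y)=\tfrac12\chi(u)\Delta\zeta(y)-\chi'(u)\zeta(y).
\]
Then $\iint q\chi\zeta=-\frac12\int\chi^2\int|\nabla\zeta|^2\ne0$. As $q$ has compact support, $\nabla q$ is not identically zero. For $\alpha>0$ so small that $\alpha|\chi\Delta\zeta|\le1/2$, define
\[
\varrho(u,y)=1+\alpha\chi(u)\Delta\zeta(y),\qquad
\Psi(u,y)=-\alpha\int_{|y|}^\infty\frac{\partial_rq(u,r)}{\varrho(u,r)}\,dr,
\]
where radial functions are written as functions of $r=|y|$. The function $\Psi$ does not depend on $y$ for $|y|<1/4$, so it is smooth. The functions $\Psi$ and $\log\varrho$ have compact support in $(0,1)\times\{|y|<1/2\}$, and their derivatives of each fixed order are $O(\alpha)$. By construction $\varrho\nabla\Psi=\alpha\nabla q$, and hence
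\begin{equation}\label{FP}
\partial_u\varrho=\tfrac12\Delta\varrho-\nabla\cdot(\varrho\nabla\Psi).
\end{equation}

\emph{Step 2: the hypotheses.}
Let $M\ge8$ be an integer, $h=M^{-1/2}$ and $\alpha=\kappa h^s$, where $\kappa>0$ is a small constant. Divide $[0,1]$ into $M$ equal intervals and $\T$ into $\lfloor1/h\rfloor^d$ equal cubes. This gives
\[
J=M\lfloor1/h\rfloor^d\ge2^{-d}h^{-d-2}
\]
space-time cells. In the cell with initial time $t^\circ$ and spatial center $x^\circ$, use the coordinates $u=(t-t^\circ)/h^2$ and $y=(x-x^\circ)/h$.

For $\sigma\in\{0,1\}^J$, let $(\rho^\sigma,\psi^\sigma)$ equal $(\varrho,\Psi)$ in the cells where $\sigma$ is one, and $(1,0)$ elsewhere. Equation \eqref{FP} is invariant under this scaling, so the pair is a smooth solution of the Fokker--Planck equation with $\rho^\sigma_0=1$. By uniqueness, $\rho^\sigma$ is the marginal density of the law $P^\sigma$ in \eqref{sde} with potential $\psi^\sigma$ and uniform initial distribution.

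For $f=\psi^\sigma$ and $f=\log\rho^\sigma$, we have $|\partial_t^i\nabla^jf|\le C\kappa h^{s-2i-j}$ for $i\le1$ and $j\le2$. Consequently,
\begin{align*}
|f(t,x)-f(t',x)|&\le C\kappa h^s\min\{1,|t-t'|/h^2\},\\
|\nabla f(t,x)-\nabla f(t',x')|&\le C\kappa h^{s-1}\min\{1,|x-x'|/h+|t-t'|/h^2\}.
\end{align*}
Since $1<s\le2$, these imply $\|f\|_s\le C\kappa$. So $P^\sigma\in\cP_s(B)$ for small $\kappa$.

\emph{Step 3: separation.}
Suppose that $\sigma$ and $\sigma'$ differ in at least $J/8$ cells. Put $w=\nabla\psi^{\sigma'}-\nabla\psi^\sigma$ and $\eta=\kappa h^{s-1}$. Then $|w|\le C\eta$. Each cell where the two vectors differ contributes at least $c\eta^2h^{d+2}$ to $\iint|w|^2$. Hence
\[
H(P^{\sigma'}|P^\sigma)=\frac12\iint|w|^2\rho^{\sigma'}\ge c\eta^2 .
\]
Let $\Lambda_t$ be the density of $P^{\sigma'}$ with respect to $P^\sigma$ on $\cF_t$, and let
\[
G=\Lambda_1-1=\int_0^1\Lambda_t\,w\cdot d\beta_t .
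\]
All moments below are taken under $P^\sigma$. The $\chi^2$ divergence dominates the relative entropy, so $EG^2\ge c\eta^2$. Since $E\Lambda_t^4\le\exp(6\|w\|_\infty^2)\le C$, the Burkholder--Davis--Gundy inequality gives $EG^4\le C\eta^4$. By H\"older's inequality,
\begin{equation}\label{sep}
2\|P^{\sigma'}-P^\sigma\|_{\TV}=E|G|\ge\frac{(EG^2)^{3/2}}{(EG^4)^{1/2}}\ge c\kappa h^{s-1}.
\end{equation}

\emph{Step 4: the term in $m$.}
Take $M=\max\{8,2m\}$. At least half of the $M$ open time intervals contain no observation time. Let $\sigma$ be one exactly on the cells over those intervals. Then the data have the same distribution under $P^\sigma$ and $P^0$. By \eqref{sep} and the triangle inequality, any estimator has total variation risk at least $cm^{-(s-1)/2}$ under one of these two laws.

\emph{Step 5: the term in $N$.}
Take $M=\max\{8,\lceil N^{2/(2s+d+2)}\rceil\}$, so that $Nh^{2s}\le h^{-d-2}\le2^dJ$. The Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy} provides vectors $\sigma_0=0,\sigma_1,\ldots,\sigma_K$, with $K\ge2^{J/8}\ge2$, any two of which differ in at least $J/8$ cells. The relative entropy of the data under $P^{\sigma_l}$ with respect to the data under $P^0$ is at most
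\[
N\|\rho^{\sigma_l}-1\|_\infty^2\le C\kappa^2Nh^{2s}\le C\kappa^2J .
\]
For small $\kappa$ this is at most $\frac1{10}\log K$. Under this condition, Fano's inequality in the form \cite[Theorem 2.5]{Tsy} states that, under at least one of the hypotheses, any estimator errs by at least half of their minimal separation with probability bounded below by an absolute constant. By \eqref{sep}, the risk is at least $cN^{-(s-1)/(2s+d+2)}$. Steps 4 and 5 together prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boundary}]
In this proof the constants may also depend on $\rho$. After enlarging $B$, we have $P\in\cP_2(B)$. For small $c_0$, the hypotheses imply \eqref{tuning}.

Fix $\kappa\in(0,1)$ and put $t_*=1-\sqrt\tau$. Let $R'$ be the law of the diffusion started from $\rho$ with drift $\nabla\psi$ before time $t_*$ and drift $(1-\kappa)\nabla\psi$ afterwards. Write its marginal densities as $\rho(1+u_t)$. Then $u_t=0$ for $t\le t_*$. Since $\nabla\rho=2\rho\nabla\psi$, the Fokker--Planck equation for $t>t_*$ becomes
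\[
\partial_tu=\tfrac12\Delta u+(1+\kappa)\nabla\psi\cdot\nabla u+\kappa(1+u)(\Delta\psi+2|\nabla\psi|^2).
\]
The maximum principle gives $|u|\le C\kappa\sqrt\tau$, which is at most $\kappa/2$ for small $\tau$. Since $\nabla\psi$ is not identically zero, Girsanov's theorem yields
\begin{equation}\label{gain}
H(P|W)-H(R'|W)=\frac12\int_{t_*}^1\!\int|\nabla\psi|^2\rho\,\big\{1-(1-\kappa)^2(1+u)\big\}\,dx\,dt\ge c\kappa\sqrt\tau .
\end{equation}

Next we compare the data-fitting terms. They agree for $t_i\le t_*$. Let $t_i>t_*$, and write $u=u_{t_i}$ and $p=\phi_\tau*\rho$. We have $|p-\rho|\le C\tau$, $\int\rho u=0$, and $-\log(1+u)\le-u+u^2$. For $D^{\rm I}$ this gives
\[
\E\{D_i(R')-D_i(P)\}=-\int p\log(1+u)\le\int(\rho-p)u+\int pu^2\le C(\tau^{3/2}+\kappa^2\tau).
\]
For $D^{\rm II}$, put $\tilde u=\phi_\tau*(\rho u)/p$. Then $\|\tilde u\|_\infty\le\|u\|_\infty$ and $\int p\tilde u=0$. The expected difference is $-\int\rho\log(1+\tilde u)$, and the same bound follows with $p$ and $\rho$ exchanged.

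The weights $\omega_i$ with $t_i>t_*$ sum to at most $\sqrt\tau$. Using $F(\hat R)\le F(R')$ and \eqref{gain}, we obtain
\[
\frac{\E\{F(P)-F(\hat R)\}}\tau\ge(c\kappa-C\kappa^2)\sqrt\tau-C\tau\ge c_1\sqrt\tau
\]
for some $c_1>0$, once $\kappa$ is fixed small enough and $\tau$ is small.

Now apply Theorem \ref{th:basic}(i) with $s=2$, $R=\hat R$ and $\epsilon=K\sqrt\tau$, where $K\ge1$. Taking expectations gives
\[
c_1\sqrt\tau\le C\big\{K\sqrt\tau\;\E H(\hat R|P)\big\}^{1/2}+C\big(\tau+\sqrt\tau/K+\nu\big),
\]
with $C$ independent of $K$. Choose $K$ so that $C/K\le c_1/4$. Then choose $c_0$ so small that $K\sqrt\tau\le1/2$ and $C(\tau+\nu)\le c_1\sqrt\tau/4$. It follows that
\[
\E H(\hat R|P)\ge\frac{c_1^2}{4C^2K}\sqrt\tau ,
\]
and decreasing $c_0$ once more completes the proof.
\end{proof}

\end{document}
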